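# A short proof of large-amplitude well-posedness for the multi-species Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ko, Lee and Son proved that the cutoff Boltzmann system for a gas mixture on the torus has a global, exponentially relaxing solution for data of arbitrary weighted $L^\infty$ amplitude and small relative entropy. We give a short, self-contained proof. It uses no Carleman representation, no Gaussian kernel bounds and no Grönwall argument. It also improves the dependence on the amplitude $M_0$ from $M_0^2e^{CM_0^2}$ to $M_0(1+M_0)$.

## 1. The theorem

Consider $N\ge1$ species with masses $m_i>0$ on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$:

$$
(\partial_t+v\cdot\nabla_x)F_i=Q_i(F):=\sum_j\iint_{\mathbb R^3\times\mathbb S^2}B_{ij}\,\big[F_i(v')F_j(v_*')-F_i(v)F_j(v_*)\big]\,d\sigma\,dv_* .\tag{1}
$$

Put $v-v_*=r\omega$ with $|\omega|=1$, let $\alpha=m_j/(m_i+m_j)$, and let $c=v-\alpha r\omega$ be the centre-of-mass velocity. Then

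$$
v'=c+\alpha r\sigma,\qquad v_*'=c-(1-\alpha)r\sigma,\qquad B_{ij}=r^\gamma b_{ij}(\omega\cdot\sigma).
$$

We assume that $0\le\gamma\le1$ and that $b_{ij}=b_{ji}\ge0$ is bounded and measurable. Call $i$ and $j$ *linked* if $b_{ij}$ is not zero almost everywhere. We assume that every species is linked to some species, possibly itself, and that the graph of links is connected.

This last condition is necessary for relaxation. Without it, either there are no collisions, or two groups of species can keep different bulk velocities forever. It is implicit in [KLS], which uses results of [BD] stated for $b_{ij}>0$.

Let $\mu_i=n_i(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$ with $n_i>0$. Put $\phi_i=\sqrt{\mu_i}$ and write $F=\mu+\phi f$. Products and inequalities between vectors are componentwise. Fix $q>3$ and set

$$
\|f\|_{(p)}=\operatorname*{ess\,sup}\,\langle v\rangle^p|f|,\qquad \|f\|=\|f\|_{(q)},\qquad \|f\|_2=\|f\|_{L^2_{x,v}},
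$$

where $\langle v\rangle=(1+|v|^2)^{1/2}$. The supremum is over $(x,v)$, or over $v$ for functions of $v$ alone.

Let $\mathcal N$ be the space of functions $\phi\psi$, where $\psi$ is a collision invariant:

$$
\psi_i=a_i+m_i(\xi\cdot v+d|v|^2),\qquad a_i,d\in\mathbb R,\quad \xi\in\mathbb R^3 .
$$

The condition $f\perp\mathcal N$ in $L^2_{x,v}$ says that $F$ and $\mu$ have the same species masses, total momentum and total energy. The relative entropy is

$$
\mathcal E(F)=\sum_i\iint\Big(F_i\log\frac{F_i}{\mu_i}-F_i+\mu_i\Big)\,dv\,dx .
$$

When $f\perp\mathcal N$, it equals $\sum_i\iint(F_i\log F_i-\mu_i\log\mu_i)$.

By a *solution* we mean a mild solution: $F\ge0$, the norm $\|f(t)\|$ is locally bounded in time, and (1) holds in integrated form along almost every characteristic. Unless otherwise stated, constants depend only on $q$, the $m_i$, the $n_i$ and the kernels.

**Theorem.** *There are $C,\vartheta>0$ with the following property. For every $M_0>0$ there is $\varepsilon>0$ such that, if*

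$$
F_0=\mu+\phi f_0\ge0,\qquad f_0\perp\mathcal N,\qquad \|f_0\|\le M_0,\qquad \mathcal E(F_0)\le\varepsilon,
$$

*then (1) has a unique global solution with datum $F_0$, and*

$$
\|f(t)\|\le C\,\|f_0\|\,(1+\|f_0\|)\,e^{-\vartheta t}\qquad(t\ge0).\tag{2}
$$

Since $\mathcal E(F_0)\le\|f_0\|_2^2\le C\|f_0\|^2$, this includes the small-amplitude theorem.

### Previous results

Briant and Daus [BD] developed the small-amplitude theory for unequal masses. Ko, Lee and Son [KLS, Theorem 2.3] proved the theorem above for $q>4$ and $b_{ij}(s)\le C|s|$, with the bound $CM_0^2e^{CM_0^2}e^{-\vartheta t}$. Estimate (2) implies their bound for $M_0\ge1$. For small $M_0$, their constant must be allowed to depend on $M_0$, as one sees at $t=0$, and their bound then follows as well. Theirs is the only proof I know for mixtures.

For one species, Duan, Huang, Wang and Yang [DHWY] obtained the uniform bound $CM_0^2$ under the additional assumption that $\|f_0\|_{L^1_xL^\infty_v}$ is small. Without that assumption, and in bounded domains, Duan and Wang [DW] and Duan, Ko and Lee [DKL] used a Grönwall argument. Their bounds are exponential in a power of $M_0$. Single-species results with slower velocity tails appear in [C, HJKLP].

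### What is new

The proof in [KLS] estimates the gain term through the Carleman representation for mixtures and a cancellation among five exponential factors. It imports kernel bounds, a spectral gap and macroscopic estimates from [BD]. It then runs separate Duhamel expansions, with time and velocity cutoffs, for small data, for the collision frequency and for large data. We make two changes.

1. Both $v'$ and $v_*'$ range over spheres of radius comparable to $|v-v_*|$, whatever the masses. Two elementary facts about these spheres (Lemma 1) give all the gain estimates we need.
2. We subtract the damped free flow from $f$. This gives one inequality (Proposition 4), valid at every amplitude, which replaces the three expansions and the Grönwall argument.

Besides the quadratic bound, the proof allows $q>3$ and all bounded angular kernels. The linear $L^2$ decay it needs is proved in Section 6, so no result from the papers above is assumed.

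Several ideas are borrowed. The change of variables $v\mapsto x-\tau v$ and the use of entropy in $L^\infty$ estimates come from Vidav and Guo [V, G1, G2]. Interpolation bounds for the nonlinearity appear in [DHWY], and keeping the loss term in the damping is as in [DW]. Separating off the damped free flow is familiar from the propagation of singularities [BoD]. For single-species relatives of Lemma 1, see the angular averaging in [AL] and the changes of variables in [ADVW].

## 2. The collision estimates

The measure $B_{ij}\,d\sigma\,dv_*\,dv=r^{2+\gamma}b_{ij}(\omega\cdot\sigma)\,dc\,dr\,d\omega\,d\sigma$ is invariant under $(v,v_*)\leftrightarrow(v',v_*')$ and under exchange of the two particles. For rapidly decaying $F$, these *collision symmetries* give the usual relations

$$
\sum_i\int Q_i(F)\psi_i\,dv=0\quad(\phi\psi\in\mathcal N),\qquad \sum_i\int Q_i(F)\log\frac{F_i}{\mu_i}\,dv\le0\quad(F>0).\tag{3}
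$$

Define

$$
G(f,g)_i=\sum_j\iint B_{ij}\,\phi_j(v_*)f_i(v')g_j(v_*')\,d\sigma\,dv_*,\qquad
\ell(f)_i=\sum_j\iint B_{ij}\,\phi_j(v_*)f_j(v_*)\,d\sigma\,dv_*,
$$

and

$$
\nu=\ell(\phi),\qquad Kf=G(\phi,f)+G(f,\phi)-\ell(f)\phi,\qquad S(f)=Kf+G(f,f).
$$

Since each species has a link, $\nu_i$ is comparable to $\langle v\rangle^\gamma$. Let $\nu_0=\min_i\inf\nu_i>0$. By Cauchy–Schwarz,

$$
|\ell(f)_i|\le C\nu_i\|f\|_{L^2_v}.\tag{4}
$$

Conservation of energy gives $Q(\phi u)=\phi\,[G(u,u)-\ell(u)u]$ and $G(\phi,\phi)=\nu\phi$. Hence (1) is equivalent to

$$
(\partial_t+v\cdot\nabla_x)f+\ell(\phi+f)f=S(f),\tag{5}
$$

and $\ell(\phi+f)\ge0$ when $F\ge0$.

**Lemma 1.** *Let $v^\sharp$ denote either $v'$ or $v_*'$. For $p>2$ and measurable $g\ge0$,*

$$
\text{(a)}\ \ \int_{\mathbb S^2}\langle v^\sharp\rangle^{-p}\,d\sigma\le \frac{C_p}{\langle v-v_*\rangle^{2}},\qquad\quad
\text{(b)}\ \ \iint\frac{g(v^\sharp)}{|v-v_*|^2}\,d\sigma\,dv_*=C\int\frac{g(\xi)}{|v-\xi|^2}\,d\xi .
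$$

*Proof.* Write $v^\sharp=c+\beta r\sigma$, where $\beta=\alpha$ or $\beta=\alpha-1$.

(a) Put $R=|\beta|r$. By Archimedes' theorem, for uniformly distributed $\sigma$ we have

$$
|v^\sharp|^2=(1-s)(|c|-R)^2+s(|c|+R)^2\ge sR^2
$$

with $s$ uniform on $[0,1]$. So the integral is at most $4\pi\int_0^1(1+sR^2)^{-p/2}ds\le C_p\langle r\rangle^{-2}$.

(b) We have $v^\sharp=v+ry$ with $y=\beta\sigma-\alpha\omega$, and $|v-v_*|^{-2}dv_*=dr\,d\omega$. After rescaling $r$, the left side is

$$
\iint_{\mathbb S^2\times\mathbb S^2}\int_0^\infty g\Big(v+r\frac y{|y|}\Big)\,dr\,\frac{d\omega\,d\sigma}{|y|}.
$$

The image of $|y|^{-1}d\omega\,d\sigma$ under $y/|y|$ is a rotation-invariant measure on $\mathbb S^2$. Its mass is $(4\pi)^2/\max(\alpha,|\beta|)$, by Newton's formula for the potential of a sphere. It is therefore a constant multiple of surface measure, and polar coordinates about $v$ give (b). ∎

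For functions of $v$, put

$$
[f]=\|f\|^{1-\theta}\|f\|_{L^2_v}^{\theta},\qquad \theta=\frac{2}{3(q+4)} .
$$

Note that $\|f\|_{L^2_v}\le C[f]$ and $[f]\le C\|f\|$.

**Lemma 2.** *For functions $f,g$ of $v$, and $p>2$,*

$$
\|G(f,g)\|_{(p+1)}\le C_p\|f\|_{(p)}\|g\|_{(p)},\tag{6}
$$

$$
|G(f,g)(v)|+|G(g,f)(v)|\le C\langle v\rangle^3\|g\|\int\frac{|f(\xi)|}{|v-\xi|^2}\,d\xi,\tag{7}
$$

$$
\|S(f)-S(g)\|\le C(1+\|f\|+\|g\|)\,[f-g].\tag{8}
$$

*Proof.* Conservation of energy gives $\langle v\rangle^p\le C_p(\langle v'\rangle^p+\langle v_*'\rangle^p)$, so

$$
\langle v\rangle^p|f(v')||g(v_*')|\le C_p\|f\|_{(p)}\|g\|_{(p)}\big(\langle v'\rangle^{-p}+\langle v_*'\rangle^{-p}\big).
$$

Now (6) follows from Lemma 1(a) and $\int\langle v-v_*\rangle^{\gamma-2}\phi_j(v_*)\,dv_*\le C\langle v\rangle^{-1}$.

Estimate (7) follows from Lemma 1(b) and $B_{ij}\phi_j(v_*)\le C\langle v\rangle^3|v-v_*|^{-2}$.

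Splitting at $|v-\xi|=R$ bounds the integral in (7) by $C(R\|f\|+R^{-1/2}\|f\|_{L^2_v})$. Optimizing in $R$ bounds it by $C\|f\|^{1/3}\|f\|_{L^2_v}^{2/3}$. Take the geometric mean of the pointwise bounds (6), with $p=q$, and (7), giving (7) the weight $1/(q+4)$. The resulting power of $\langle v\rangle$ is $-q$, so

$$
\|G(f,g)\|+\|G(g,f)\|\le C\|g\|\,[f].
$$

Together with (4), this gives $\|Kf\|\le C[f]$. Estimate (8) follows because $S(f)-S(g)=K(f-g)+G(f-g,f)+G(g,f-g)$. ∎

## 3. Local solutions and entropy

For a solution on $[0,T]$, write

$$
H(T)=\sup_{t\le T}\|f(t)\|,\qquad D(T)=\sup_{t\le T}\|f(t)\|_2 .
$$

**Lemma 3.** *If $F_0\ge0$ and $\|f_0\|<\infty$, there is a unique maximal solution. It is global if $H$ stays bounded, and $H$ is continuous. Moreover, for every $R\ge1$,*

$$
D^2\le CH^2R^{-3}+C_R(1+H)\,\mathcal E(F_0).\tag{9}
$$

*Proof.* *Existence and uniqueness.* Let $A\ge1+\|\phi+f_0\|$. Consider the set of $u\ge0$ with $\sup_{t\le T}\|u(t)\|\le2A$. It is complete for the weaker norm $\sup_{t\le T}\|\cdot\|_{(q-1)}$. Map $u$ to the solution $\tilde u\ge0$ of

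$$
(\partial_t+v\cdot\nabla_x+\ell(u))\tilde u=G(u,u),\qquad \tilde u(0)=\phi+f_0 .
$$

Since $\ell(u)\ge0$, estimate (6) gives $\|\tilde u(t)\|\le A+CTA^2$. For two inputs,

$$
(\partial_t+v\cdot\nabla_x+\ell(u_1))(\tilde u_1-\tilde u_2)=G(u_1,u_1)-G(u_2,u_2)-\ell(u_1-u_2)\tilde u_2 .
$$

By (4), and (6) with $p=q-1>2$, the right side has $\|\cdot\|_{(q-1)}$ norm at most $CA\|u_1-u_2\|_{(q-1)}$. So the map is a contraction of this set when $T$ is a small multiple of $1/A$. This gives existence, uniqueness and the continuation criterion, with $f=u-\phi$.

By (5), $\|f(t)\|\le\|f(s)\|+\int_s^t\|S(f)\|\,d\tau$ for $s\le t$. Hence $H$ is continuous.

*Entropy.* To justify the H-theorem when $F$ may vanish, put $F^\eta=F+\eta\mu$ with $0<\eta<1/2$. With constants depending on $H(T)$,

$$
(\partial_t+v\cdot\nabla_x)F^\eta=Q(F^\eta)+O(\eta\phi),\qquad |\log(F_i^\eta/\mu_i)|\le|\log\eta|+C\langle v\rangle^2 .
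$$

The chain rule along characteristics and (3) give $\mathcal E(F^\eta(t))\le\mathcal E(F^\eta(0))+O(t\eta|\log\eta|)$. By dominated convergence, $\mathcal E(F(t))\le\mathcal E(F_0)$.

Since $z\log z-z+1\ge(\sqrt z-1)^2$, we get $\|\sqrt{F(t)}-\phi\|_2^2\le\mathcal E(F_0)$. On $|v|\le R$,

$$
f_i^2=(\sqrt{F_i}-\phi_i)^2\big(1+\sqrt{F_i/\mu_i}\big)^2\le C_R(1+H)(\sqrt{F_i}-\phi_i)^2 .
$$

On $|v|>R$, we have $|f|\le H\langle v\rangle^{-3}$. Integrating proves (9). ∎

## 4. The key inequality

**Proposition 4.** *There is $C_0\ge1$ such that every solution on $[0,T]$ satisfies*

$$
\|f(t)\|\le C_0h(1+h)e^{-\nu_0t/2}+C_0(1+H)^2H^{1-\theta^2}D^{\theta^2}\qquad(0\le t\le T),\tag{10}
$$

*where $h=\|f_0\|$, $H=H(T)$ and $D=D(T)$.*

*Proof.* Let $g(t,x,v)=e^{-\nu(v)t}f_0(x-tv,v)$ be the damped free flow. Since $f_0\ge-\phi$,

$$
\|g(t)\|\le he^{-\nu_0t},\qquad \phi+g(t)\ge(1-e^{-\nu_0t})\phi .\tag{11}
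$$

*Step 1: $f-g$ is controlled in $L^2_v$, uniformly in $x$.* By (5),

$$
(f-g)(t,x,v)=\int_0^te^{-\nu\tau}\big(S(f)-\ell(f)f\big)(t-\tau,x-\tau v,v)\,d\tau .
$$

Put $\rho(s,y)=\|f(s,y,\cdot)\|_{L^2_v}$. By (4), (8) and $q>3$,

$$
|S(f)-\ell(f)f|(s,y,v)\le C(1+H)H^{1-\theta}\langle v\rangle^{-2}\rho(s,y)^\theta .
$$

The substitution $y=x-\tau v$ shows that the integral of $\rho(s,x-\tau v)^2$ over any unit lattice cube in $v$ is at most $(1+1/\tau)^3D^2$. Applying Hölder's inequality and summing over cubes,

$$
\int\frac{\rho(s,x-\tau v)^{2\theta}}{\langle v\rangle^{4}}\,dv\le C\Big(\int\frac{\rho(s,x-\tau v)^{2}}{\langle v\rangle^{4}}\,dv\Big)^{\theta}\le C(1+1/\tau)^{3\theta}D^{2\theta}.
$$

Since $3\theta/2<1$, the function $e^{-\nu_0\tau}(1+1/\tau)^{3\theta/2}$ is integrable on $(0,\infty)$. Minkowski's inequality therefore gives, for a constant $C_1$,

$$
\|(f-g)(t,x,\cdot)\|_{L^2_v}\le\Delta:=C_1(1+H)H^{1-\theta}D^\theta .\tag{12}
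$$

By the definition of $\Delta$, estimate (10) will follow from

$$
\|f(t)\|\le Ch(1+h)e^{-\nu_0t/2}+C(1+H)H^{1-\theta}\Delta^\theta .\tag{13}
$$

*Step 2: the damping.* The operator $\ell$ preserves positivity. So (4), (11) and (12) give, for a constant $C_2$,

$$
\ell(\phi+f)=\ell(\phi+g)+\ell(f-g)\ge(1-e^{-\nu_0t}-C_2\Delta)\,\nu .
$$

If $C_2\Delta>1/2$, then (13) is trivial, because $\|f(t)\|\le H\le(1+H)H^{1-\theta}$.

Otherwise, using also $\ell(\phi+f)\ge0$, we obtain $\ell(\phi+f)\ge\nu_0(\frac12-e^{-\nu_0t})$. Along characteristics it follows that

$$
\exp\Big(-\int_s^t\ell(\phi+f)\,d\tau\Big)\le e^{1-\nu_0(t-s)/2}.\tag{14}
$$

*Step 3: the source.* By (8), (11), (12) and $\|f-g\|\le2H$,

$$
\|S(f(s))\|\le\|S(g(s))\|+\|S(f(s))-S(g(s))\|\le Ch(1+h)e^{-\nu_0s}+C(1+H)H^{1-\theta}\Delta^\theta .
$$

Integrating (5) along characteristics and using (14) gives

$$
\|f(t)\|\le e^{1-\nu_0t/2}h+\int_0^te^{1-\nu_0(t-s)/2}\|S(f(s))\|\,ds .
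$$

The last two estimates give (13). ∎

## 5. Proof of the theorem

We need the following linear fact, which is proved in Section 6.

**Proposition 5.** *The operator $K$ is bounded on $L^2$. The semigroup $U(t)$ generated by $-v\cdot\nabla_x-\nu+K$ satisfies $\|U(t)f\|_2\le Ce^{-\lambda t}\|f\|_2$ for some $\lambda>0$ and all $f\perp\mathcal N$.*

**Lemma 6.** *There are $\delta\in(0,1]$ and $\vartheta\in(0,\nu_0/2]$ such that every global solution with $f_0\perp\mathcal N$ and $\sup_t\|f(t)\|\le\delta$ satisfies $\|f(t)\|\le C\|f_0\|e^{-\vartheta t}$.*

*Proof.* Put $Z(s)=\sup_{t\ge s}\|f(t)\|$ and $\Gamma(f)=G(f,f)-\ell(f)f=Q(\phi f)/\phi$. By (3), both $f(t)$ and $\Gamma(f(t))$ are orthogonal to $\mathcal N$. By (4) and (6), $\|\Gamma(f)\|_2\le C\|f\|^2$. Duhamel's formula for $U$ gives, for $t\ge s$,

$$
\|f(t)\|_2\le Ce^{-\lambda(t-s)}\|f(s)\|+C\delta Z(s).\tag{15}
$$

Proposition 4, started at time $s$, and Young's inequality give

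$$
\|f(t)\|\le Ce^{-\nu_0(t-s)/2}\|f(s)\|+\tfrac14Z(s)+C\sup_{\tau\ge s}\|f(\tau)\|_2 .\tag{16}
$$

The constants do not depend on $\delta\le1$. Using both estimates with $s=0$,

$$
Z(0)\le C\|f_0\|+(\tfrac14+C\delta)Z(0).
$$

Using (15) from time $s$ and (16) from time $s+T$,

$$
Z(s+2T)\le\big(\tfrac14+Ce^{-\nu_0T/2}+Ce^{-\lambda T}+C\delta\big)Z(s).
$$

Fix $T$ large and $\delta$ small. Then $Z(0)\le C\|f_0\|$ and $Z(s+2T)\le Z(s)/2$ for all $s\ge0$, which proves the lemma. ∎

*Proof of the theorem.* Let $h=\|f_0\|$, $a=C_0h(1+h)$ and $A=C_0M_0(1+M_0)$. In (9), choose first $R$ large and then $\varepsilon$ small, depending only on $M_0$, so that $H\le A+1$ forces the last term of (10) to be at most $\delta/2$. As long as $H\le A+1$, we then have

$$
\|f(t)\|\le ae^{-\nu_0t/2}+\delta/2\le A+\tfrac12 .\tag{17}
$$

Since $H$ is continuous and $H(0)\le A$, it never reaches $A+1$. By Lemma 3 the solution is global and unique, and (17) holds for all $t$.

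Let $t_1\ge0$ be the first time at which $ae^{-\nu_0t/2}\le\delta/2$. Then $\|f(t)\|\le2ae^{-\nu_0t/2}$ on $[0,t_1]$; if $t_1=0$, this is just $h\le2a$. For $t\ge t_1$ we have $\|f(t)\|\le\delta$, and $f(t_1)\perp\mathcal N$ by (3). So Lemma 6 gives

$$
\|f(t)\|\le Cae^{-\nu_0t_1/2}e^{-\vartheta(t-t_1)}\le Cae^{-\vartheta t}\qquad(t\ge t_1).
$$

This proves (2). ∎

## 6. Linear decay

Under stronger assumptions on the kernels, Proposition 5 is contained in [BD, Theorem 2.1], with an explicit rate. To cover our kernels, we give the classical compactness argument in the spirit of Vidav and Ukai [V, U]. It does not give an explicit rate. Compactness of $K$ for mixtures goes back to [BGPS]; here it follows from Lemma 2.

*Step 1: $K$ is self-adjoint and compact on $L^2_v$.* The map $f\mapsto\ell(f)\phi$ is symmetric and Hilbert–Schmidt. The remaining part, $K_+f=G(\phi,f)+G(f,\phi)$, preserves positivity and is symmetric by the collision symmetries.

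Let $w_i=\langle v\rangle^{-q}$. By (6), $K_+w\le C\langle v\rangle^{-1}w$. Cauchy–Schwarz gives $(K_+f)^2\le(K_+w)\,K_+(f^2/w)$. Integrating, summing over species and using symmetry,

$$
\int\langle v\rangle|K_+f|^2\le C\int w\cdot K_+(f^2/w)=C\int (K_+w)\cdot(f^2/w)\le C\int|f|^2 .
$$

Thus $K_+$ is bounded, and it is the norm limit of $\mathbf 1_{|v|\le R}K_+\mathbf 1_{|v|\le R}$ as $R\to\infty$. By (7), these truncations have kernels bounded by $C_R|v-\xi|^{-2}$ on a bounded set. Such weakly singular operators are compact.

*Step 2: the dissipation vanishes exactly on $\mathcal N$.* For $f=\phi\psi$ with $\nu^{1/2}f\in L^2_v$, the collision symmetries give

$$
\mathcal D(f):=\langle(\nu-K)f,f\rangle_{L^2_v}=\frac14\sum_{i,j}\iiint B_{ij}\,\mu_i(v)\mu_j(v_*)\,\big|\Psi_{ij}(v,v_*)-\Psi_{ij}(v',v_*')\big|^2,
$$

where $\Psi_{ij}(v,v_*)=\psi_i(v)+\psi_j(v_*)$. In particular, $\nu-K$ vanishes on $\mathcal N$.

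Conversely, suppose $\mathcal D(f)=0$, and let $i,j$ be linked. For almost every $(c,r)$, the function $\omega\mapsto\Psi_{ij}$ is fixed by averaging against the normalized kernel $b_{ij}(\omega\cdot\sigma)$. By the Funk–Hecke formula, this averaging multiplies spherical harmonics of degree $n$ by $\int_{-1}^1b_{ij}P_n\big/\int_{-1}^1b_{ij}$, where $P_n$ is the Legendre polynomial. This factor is less than $1$ for $n\ge1$. Hence $\Psi_{ij}$ is independent of $\omega$.

With $X_i=\nabla\psi_i/m_i$, this says that, in distributions,

$$
(v-v_*)\times\big(X_i(v)-X_j(v_*)\big)=0.\tag{18}
$$

Applying $\partial_{v_k}\partial_{v_{*l}}$ gives $e_l\times\partial_kX_i(v)=-e_k\times\partial_lX_j(v_*)$. Both sides must be constant, so $X_i$ and $X_j$ are affine.

Put $v=v_*+z$ in (18). The terms linear in $z$ give $X_i=X_j$. The quadratic terms show that every $z\ne0$ is an eigenvector of $\nabla X_i$, so this matrix is scalar. By connectedness, all the $X_i$ equal a single field $\xi+2dv$. Thus $f\in\mathcal N$.

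*Step 3: $U(T)$ is a small operator plus a compact one.* Let $E(t)f=e^{-\nu t}f(x-tv,v)$. Duhamel's formula gives

$$
U(T)=E(T)+\int_0^TE(T-s)KE(s)\,ds+\int_0^T\!\!\int_0^sE(T-s)\,KE(s-s')K\,U(s')\,ds'\,ds .
$$

Fix $T$ so large that the first two terms have total norm at most $(1+CT)e^{-\nu_0T}\le1/2$.

On the $k$-th Fourier mode in $x$, the operator $KE(\tau)K$ acts as the compact operator $Ke^{-\tau(\nu+2\pi\mathrm ik\cdot v)}K$. For $\tau>0$, the middle factor tends weakly to zero as $|k|\to\infty$, by the Riemann–Lebesgue lemma. Since $K$ is compact, the product tends to zero in norm. So $KE(\tau)K$ is compact on $L^2_{x,v}$. By dominated convergence, the double integral sends weakly null sequences to strongly null ones.

*Step 4: strict contraction.* Integration along characteristics gives the energy identity

$$
\|f\|_2^2-\|U(t)f\|_2^2=2\int_0^t\!\!\int_{\mathbb T^3}\mathcal D(U(s)f)\,dx\,ds\ge0.\tag{19}
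$$

Also, $U(t)$ preserves $\mathcal N^\perp$, because $\nu-K$ is symmetric and vanishes on $\mathcal N$. It therefore suffices to show that $U(T)$ has norm less than $1$ on $\mathcal N^\perp$.

Suppose not. Choose unit vectors $f_n\in\mathcal N^\perp$ with $\|U(T)f_n\|_2\to1$ and $f_n\rightharpoonup f\in\mathcal N^\perp$. By Step 3, $f\ne0$. The left side of (19), at $t=T$, is a bounded nonnegative quadratic form. It is thus weakly lower semicontinuous, and so it vanishes at $f$.

By Step 2, $(U(s)f)(x,\cdot)\in\mathcal N$ for almost every $(s,x)\in[0,T]\times\mathbb T^3$. The collision term then vanishes, so $U(s)f=f(x-sv,v)$. Taking Fourier coefficients in $x$, we see that $e^{-2\pi\mathrm isk\cdot v}\hat f(k,v)/\phi(v)$ is a polynomial in $v$ for almost every $s\in[0,T]$. For $k\ne0$, comparing two values of $s$ forces $\hat f(k,\cdot)=0$. Hence $f\in\mathcal N\cap\mathcal N^\perp=\{0\}$, a contradiction. This proves Proposition 5. ∎
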